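\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\iR}{\hat{\mathcal{R}}}
\newcommand{\fpf}{\mathtt{FPF}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\Ffpf}{\hat F^{\fpf}}
\newcommand{\Sfpf}{\hat{\fkS}^{\fpf}}
\newcommand{\qquand}{\qquad\text{and}\qquad}

\begin{document}
\title{Involution words: product formulas from a degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamaker, Marberg, and Pawlowski showed that the involution Stanley symmetric
function of the longest permutation is a product of two staircase Schur
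functions. This is one case of their factorization theorem for weakly dominant
involutions. We give a short proof of the general theorem and of its
fixed-point-free version. The proof rests on one observation: after division by
the generating function of the ordinary Stanley symmetric functions, the
generating function for weakly dominant involutions with $k$ two-cycles has
degree at most $k$ in each variable. No geometry, Schubert polynomials, or
divided differences are needed. The product formulas for involution Schubert
polynomials, from which the theorem was first derived, follow as by-products.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Involution words}

Let $\I_n$ be the set of involutions in the symmetric group $S_n$, and let
$s_i=(i,i+1)$. For $y\in\I_n$, put $y\rtimes s_i=ys_i$ if $y$ commutes with
$s_i$, and $y\rtimes s_i=s_iys_i$ if it does not. An \emph{involution word} for
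$z\in\I_n$ is a shortest sequence $(a_1,\dots,a_l)$ with
\[ z=(\cdots((1\rtimes s_{a_1})\rtimes s_{a_2})\cdots)\rtimes s_{a_l}. \]
These words go back to Richardson and Springer \cite{RS}. Let $\iR(y,z)$ consist
of the words that extend an involution word for $y$ to one for $z$. Two starting
points $y$ concern us, the identity and $v_k=s_1s_3\cdots s_{2k-1}$. We write
$\iR(z)=\iR(1,z)$, and $\iR_\fpf(z)=\iR(v_k,z)$ when $z\in\I_{2k}$ is
fixed-point-free.

\subsection{Stanley symmetric functions}

Attach to a word $a=(a_1,\dots,a_l)$ the series
$f_a=\sum x_{i_1}\cdots x_{i_l}$, summed over $1\le i_1\le\dots\le i_l$ such
that $a_j<a_{j+1}$ implies $i_j<i_{j+1}$. Adding up $f_a$ over the reduced words
of a permutation $w$ gives the \emph{Stanley symmetric function} $F_w$. Adding
it up over $\iR(z)$ or $\iR_\fpf(z)$ gives the \emph{involution Stanley
symmetric functions} $\hat F_z$ and $\Ffpf_z$ of \cite{HMP1}. In each case the
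coefficient of $x_1x_2\cdots x_l$ is the number of words.

Let $w_n=[n,\dots,2,1]$ and $\delta_n=(n-1,\dots,2,1)$. Stanley \cite{Stan}
proved that $F_{w_n}$ is the Schur function $s_{\delta_n}$. This function
belongs to the algebra $\Gamma=\QQ[p_1,p_3,p_5,\dots]$ generated by the odd
power sums \cite[Proposition 7.17.7]{EC2}.

\subsection{Main results}

Following \cite{HMP1}, call $y\in\I_n$ \emph{weakly dominant} if
$y=(1,b_1)(2,b_2)\cdots(k,b_k)$ for distinct integers $b_i>k$. Let
$r(y)\in S_{n-k}$ be the permutation that begins with $b_1-k,\dots,b_k-k$ and
lists its other values in increasing order. We give a new proof of the following
theorem.

\begin{theorem}[{\cite[Theorem 3.42]{HMP1}}]\label{main-thm}
Let $y$ be weakly dominant with $k$ two-cycles, and assume $F_{r(y)}\in\Gamma$.
Then
\[ \hat F_y=s_{\delta_{k+1}}F_{r(y)}, \qquad\text{and}\qquad
   \Ffpf_y=s_{\delta_k}F_{r(y)}\ \text{ if $y$ is fixed-point-free.} \]
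\end{theorem}

The involution $g_k=(1,k+1)(2,k+2)\cdots(k,2k)$ has $r(g_k)=1$. The two Schur
functions above are therefore $\hat F_{g_k}$ and $\Ffpf_{g_k}$, which is how
they appear in \cite{HMP1}. The principal application is to the longest
permutation. Write $f^\lambda$ for the number of standard tableaux of shape
$\lambda$.

\begin{theorem}[{\cite[Theorem 1.4]{HMP1}}]\label{long-thm}
If $p=\lceil\frac{n+1}{2}\rceil$ and $q=\lfloor\frac{n+1}{2}\rfloor$, then
$\hat F_{w_n}=s_{\delta_p}s_{\delta_q}$ and $\Ffpf_{w_{2n}}=(s_{\delta_n})^2$.
Hence, with $P=\binom p2$, $Q=\binom q2$, and $N=\binom n2$,
\[ |\iR(w_n)|=\tbinom{P+Q}{P}f^{\delta_p}f^{\delta_q} \qquand
   |\iR_\fpf(w_{2n})|=\tbinom{2N}{N}(f^{\delta_n})^2. \]
\end{theorem}

The original proof has three stages. It obtains the involution Schubert
polynomial of $w_n$ from the work of Wyser and Yong \cite{WY} on orbit closures.
It then reaches all weakly dominant involutions by two inductions with divided
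differences. Finally, it passes to symmetric functions using Macdonald's
stabilization theorem and a partial symmetrization. A classification of atoms
enters the computation for $g_k$.

Marberg and Pawlowski \cite{MP1} later gave an elementary proof of the pipe
dream formula for involution Schubert polynomials \cite{HMP6}. This can replace
the geometry, but it does not address the passage to symmetric functions.
Another route to Theorem~\ref{long-thm} \cite{HMP4,HMP5} uses transition
equations to identify $\hat F_{w_n}$ and $\Ffpf_{w_{2n}}$ with Schur
$P$-functions, after which a separate identity is needed to factor them. For
recent work on other formulas and other types, see \cite{MMY,MP2}.

Our proof works with the symmetric functions directly. We collect the
$\hat F_y$, for $y$ weakly dominant with $k$ two-cycles, into a vector $\Psi$,
and divide it by the generating function $A$ of the $F_w$. Cancelling part of a
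product shows that $A^{-1}\Psi$ has degree at most $k$ in each variable. We use
this bound twice. In $k$ variables, $A^{-1}\Psi$ is divisible by
$s_{\delta_{k+1}}$, and the bound forces the quotient to be constant. After
applying the involution $\omega$, the bound says that $k$ variables determine
everything. Beyond textbook facts, Theorem~\ref{main-thm} requires only the
commutation relation of Fomin and Stanley \cite{FS} that shows $F_w$ to be
symmetric.

Several ingredients are borrowed. Applying Fomin--Stanley products to a module
spanned by involutions, with an identity like Lemma~\ref{reflect-lem}, is the
method of \cite[\S4]{MP1}; see also \cite{LV} for the module. Deducing
divisibility from a cancellation property is a classical device for Schur
$Q$-polynomials \cite{Pragacz}. The hypothesis $F_{r(y)}\in\Gamma$ plays the
same role here as in \cite[Lemma 3.41]{HMP1}, and that paper also lifts
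identities from finitely many variables. Our contribution is the degree bound
and its two uses.

\subsection*{Outline}

\begin{itemize}
\item Section~\ref{prelim-sect} collects known material on symmetric functions,
the nilCoxeter algebra, and its action on involutions.
\item Sections~\ref{weak-sect}--\ref{product-sect} prove
Theorems~\ref{main-thm} and \ref{long-thm}. Section~\ref{schub-sect}, which
these proofs do not use, recovers the other two theorems in the introduction of
\cite{HMP1}.
\item Appendix~\ref{not-sect} lists the notation.
\end{itemize}

\section{Preliminaries}\label{prelim-sect}

\subsection{Symmetric functions}

Let $\Lambda$ be the algebra of symmetric functions over $\QQ$ in
$X=(x_1,x_2,\dots)$. Let $\omega$ be its automorphism with
$\omega p_r=(-1)^{r-1}p_r$, which transposes the shapes of Schur functions. Let
$\Lambda^{(k)}$ be the span of the $s_\lambda$ with at most $k$ rows. We need
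three facts from \cite[Chapter I]{Mac}.
\begin{enumerate}
\item[(S1)] If $f\in\Lambda$ has degree at most $k$ in each variable, then
$\omega f\in\Lambda^{(k)}$. Indeed, $x^\lambda$ occurs in $f$ when $\lambda$ is
the lexicographically largest shape in its Schur expansion.
\item[(S2)] An element of $\Lambda^{(k)}$ is determined by its restriction to
$x_1,\dots,x_k$.
\item[(S3)] One has $s_{\delta_k}(x_1,\dots,x_k)=\prod_{i<j\le k}(x_i+x_j)$, and
$s_{\delta_{k+1}}(x_1,\dots,x_k)$ is $x_1\cdots x_k$ times this product.
\end{enumerate}

\subsection{The nilCoxeter algebra}

The \emph{nilCoxeter algebra} $\mathcal N$ is generated over $\QQ$ by
$u_1,\dots,u_{n-1}$, subject to $u_i^2=0$ and the braid relations. It has a
basis $\{u_w\}_{w\in S_n}$, where $u_w$ is the product along any reduced word
for $w$. We extend scalars without comment. Set $h_i(t)=1+tu_i$, so that
$h_i(t)^{-1}=h_i(-t)$, and let
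\[ A_i(t)=h_{n-1}(t)\cdots h_{i+1}(t)h_i(t) \qquand
   B_i(t)=h_i(t)h_{i+1}(t)\cdots h_{n-1}(t). \]
Abbreviate $A=A_1$ and $B=B_1$, and note that $B(t)=A(-t)^{-1}$.

Fomin and Stanley \cite{FS} showed that $A(s)A(t)=A(t)A(s)$. Therefore
$\log A(t)=\sum_{r\ge1}t^rL_r$ for commuting nilpotent elements
$L_r\in\mathcal N$. The products $A(X)=\prod_iA(x_i)$ and $B(X)=\prod_iB(x_i)$
then satisfy
\begin{equation}\label{exp-eq}
A(X)=\sum_{w\in S_n}F_w\,u_w=\exp\sum_r p_rL_r \qquand
B(X)=\exp\sum_r(-1)^{r-1}p_rL_r=\omega A(X).
\end{equation}
The first equality is just the definition of $F_w$.

\subsection{A module spanned by involutions}

Call $i$ an \emph{ascent} of $y\in\I_n$ if $y(i)<y(i+1)$, and a \emph{descent}
otherwise. The map $y\mapsto y\rtimes s_i$ is its own inverse and exchanges
these two cases. Let $\kappa(y)$ count the two-cycles of $y$, and put
$\hat\ell=\frac12(\ell+\kappa)$, where $\ell$ counts inversions.

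Suppose $i$ is an ascent. If $y$ fixes both $i$ and $i+1$, then
$y\rtimes s_i=ys_i$ has one more inversion and one more two-cycle than $y$.
Otherwise $y\rtimes s_i=s_iys_i$ has two more inversions and the same cycle
type. So $\hat\ell$ rises by one at an ascent and falls by one at a descent.
Every $y\ne1$ has a descent. It follows that $\iR(y,z)$ consists of the words
leading from $y$ to $z$ in which every step is taken at an ascent.

\begin{lemma}[See \cite{RS}]
The vector space $M$ with basis $\{m_y\}_{y\in\I_n}$ is a right
$\mathcal N$-module, where $m_yu_i=m_{y\rtimes s_i}$ if $i$ is an ascent of $y$,
and $m_yu_i=0$ otherwise.
\end{lemma}

\begin{proof}
Let $\circ$ be the Demazure product, the associative product on $S_n$ with
$s_i\circ s_i=s_i$ and $v\circ w=vw$ whenever lengths add. Then
$s_i\circ y\circ s_i$ is $y\rtimes s_i$ at an ascent and $y$ at a descent. Given
a word $a$, put $w=s_{a_1}\circ\dots\circ s_{a_l}$ and $z=w^{-1}\circ y\circ w$.
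Then $m_yu_{a_1}\cdots u_{a_l}$ is $m_z$ if $\hat\ell(z)=\hat\ell(y)+l$, and is
zero otherwise. This depends only on $w$ and $l$, which gives the braid
relations. Clearly $u_i^2$ acts as zero.
\end{proof}

The fixed-point-free involutions span a submodule of $M$. By construction,
$\hat F_y$ and $\Ffpf_y$ are the coefficients of $m_y$ in $m_1A(X)$ and
$m_{v_{n/2}}A(X)$, respectively.

\begin{lemma}\label{reflect-lem}
Let $m=m_1$, or let $n$ be even and $m=m_{v_{n/2}}$. Then $mA(t)=mB(t)$.
Consequently
\begin{equation}\label{reflect-eq}
mA(X)=mB(X) \qquand mA(t)A(-t)=m.
\end{equation}
\end{lemma}

\begin{proof}
We suppress $t$, and prove $mB_i=mA_i$ by downward induction from $i=n-1$. If
$m=m_1$, then $mu_iu_{i+1}=m_{(i,i+2)}=mu_{i+1}u_i$, so
\[ mB_i=mh_{i+1}h_iB_{i+2}=mB_{i+1}h_i=mA_{i+1}h_i=mA_i. \]
If $m=m_{v_{n/2}}$, we use only odd $i$. Then $mu_i=mu_{i+2}=0$ and
$mu_{i+1}u_{i+2}=mu_{i+1}u_i$. Hence $mh_ih_{i+1}h_{i+2}=mh_{i+2}h_{i+1}h_i$,
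and
\[ mB_i=mh_{i+2}h_{i+1}h_iB_{i+3}=mB_{i+2}h_{i+1}h_i=mA_{i+2}h_{i+1}h_i=mA_i. \]
The identities \eqref{reflect-eq} follow because all factors $A(x_i)$ and
$B(x_j)$ commute and $B(t)A(-t)=1$.
\end{proof}

\section{Product formulas}

Fix $k\ge1$ and $n\ge2k$; Theorem~\ref{main-thm} is trivial for $k=0$. We treat
two cases at once:
\begin{itemize}
\item in the \emph{ordinary case}, $m=m_1$ and $d=k$;
\item in the \emph{fixed-point-free case}, $n=2k$, $m=m_{v_k}$, and $d=k-1$.
\end{itemize}
In the second case, $\hat F_y$ stands for $\Ffpf_y$. Put $Z=(x_1,\dots,x_k)$ and
$\Delta=s_{\delta_{d+1}}(Z)$. By (S3), $\Delta$ is a product of distinct linear
forms and has degree exactly $d$ in each of its variables.

\subsection{Weakly dominant involutions}\label{weak-sect}

Let $W$ be the set of $w\in S_{n-k}$ with $w(k+1)<\dots<w(n-k)$, and for
$w\in W$ let
\[ y_w=(1,k+w(1))(2,k+w(2))\cdots(k,k+w(k)). \]
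These are all the weakly dominant elements of $\I_n$ with $k$ two-cycles. We
have $r(y_w)=w$ and $y_1=g_k$.

\begin{lemma}\label{descent-lem}
Let $w\in W$, $1\le j<n-k$, and $1\le i<k$.
\begin{enumerate}
\item[(a)] $k+j$ is a descent of $y_w$ if and only if $\ell(s_jw)<\ell(w)$. In
that event $s_jw\in W$ and $y_w\rtimes s_{k+j}=y_{s_jw}$.
\item[(b)] $i$ is a descent of $y_w$ if and only if $\ell(ws_i)<\ell(w)$. In
that event $ws_i\in W$ and $y_w\rtimes s_i=y_{ws_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $y_w(k+j)$ is $w^{-1}(j)$ if $w^{-1}(j)\le k$, and is $k+j$ otherwise.
Since $w$ increases after position $k$, the values $y_w(k+1),\dots,y_w(n)$ are
in the same relative order as $w^{-1}(1),\dots,w^{-1}(n-k)$. This gives the
equivalence in (a). At such a descent $w^{-1}(j+1)\le k$. Hence $s_jw\in W$, and
conjugation by $s_{k+j}$ changes $y_w$ into $y_{s_jw}\neq y_w$. Part (b) is
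immediate from $y_w(i)=k+w(i)$.
\end{proof}

Part (a) implies that $\hat\ell(y_w)=\hat\ell(g_k)+\ell(w)$. Since
$\hat\ell(g_k)=\binom{k+1}2$ and $\hat\ell(v_k)=k$, in both cases
\begin{equation}\label{deg-eq}
\hat F_{y_w}\text{ is homogeneous of degree }\deg\Delta+\ell(w).
\end{equation}
Part (a) also shows that the $u_w$ with $w\notin W$ span a left ideal of
$\mathcal N$. Let $V$ be the quotient by this ideal. It is a left
$\mathcal N$-module with basis $\{e_w\}_{w\in W}$, where $e_w$ is the image of
$u_w$. The generators $u_j$ with $j\ge n-k$ act on $V$ as zero. Write $e=e_1$.

Let $\phi:M\to V$ be the linear map that sends $m_{y_w}$ to $e_w$ and every
other basis vector to zero. The coefficient of $m_y$ in $\mu u_i$ is the
coefficient of $m_{y\rtimes s_i}$ in $\mu$ if $i$ is a descent of $y$, and is
zero otherwise. So Lemma~\ref{descent-lem}(a) says that, for $\mu\in M$,
\begin{equation}\label{phi-eq}
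\phi(\mu u_{k+j})=u_j\,\phi(\mu), \qquad\text{and therefore}\qquad
\phi\bigl(\mu B_{k+1}(t)\bigr)=A(t)\,\phi(\mu).
\end{equation}

\subsection{A degree bound}

Define
\[ \Psi(X)=\phi\bigl(mA(X)\bigr)=\sum_{w\in W}\hat F_{y_w}\,e_w \qquand
   \Theta(X)=A(X)^{-1}\Psi(X). \]
By \eqref{reflect-eq} we also have $\Psi(X)=\phi(mB(X))=\omega\Psi(X)$.

\begin{proposition}\label{bound-prop}
The coefficients of $\Theta(X)$ have degree at most $d$ in each variable.
\end{proposition}

\begin{proof}
By symmetry it is enough to consider $x_1$. Put $X'=(x_2,x_3,\dots)$. Since
$B(X)=B(X')\,h_1(x_1)\cdots h_k(x_1)\,B_{k+1}(x_1)$, equation \eqref{phi-eq}
gives
\[ \Theta(X)=A(X')^{-1}\,\phi\bigl(mB(X')\,h_1(x_1)\cdots h_k(x_1)\bigr). \]
This has degree at most $k$ in $x_1$, which settles the ordinary case.

In the other case we must show that $\phi(m_zu_1\cdots u_k)=0$ for
fixed-point-free $z$. If $z(j)>j$ and $j$ is an ascent of $z$, then $z(j)>j+1$,
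so $(z\rtimes s_j)(j+1)>j+1$. Starting from $z(1)>1$, we find that
$m_zu_1\cdots u_k$ is either zero or some $m_{z'}$ with $z'(k+1)>k+1$. No $y_w$
has this property.
\end{proof}

\begin{example}
In the ordinary case with $k=1$ and $n=4$, the involutions $y_w$ are $(1,2)$,
$(1,3)$, and $(1,4)$. One finds
\[ \Psi=s_{(1)}e+(s_{(2)}+s_{(1,1)})e_{213}
        +(s_{(3)}+s_{(2,1)}+s_{(1,1,1)})e_{312}
   \qquand \Theta=s_{(1)}e+s_{(1,1,1)}e_{312}. \]
\end{example}

\subsection{Restriction to $k$ variables}

\begin{lemma}\label{div-lem}
The coefficients of $\Psi(Z)$ are divisible by $\Delta$.
\end{lemma}

\begin{proof}
For $z\in\I_n$ let $\rho_i(z)=|\{a\le i:z(a)>i\}|$. Then
$\rho_i\le\rho_{i-1}+1$, and a step $z\mapsto z\rtimes s_j$ can change $\rho_i$
only if $j=i$. When a decreasing word is applied, $\rho_i$ reaches its final
value before $\rho_{i-1}$ changes. So each factor $A(x_j)$ raises $\max_i\rho_i$
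by at most one. This maximum is $k-d$ for the starting involution, whereas
$\rho_k(y_w)=k$. Hence $\Psi(x_1,\dots,x_j)=0$ for $j<d$.

By \eqref{reflect-eq}, setting $x_i=-x_j$ for $i\neq j$ reduces $\Psi(Z)$ to
$k-2$ variables, so it gives zero. In the ordinary case, setting $x_i=0$ also
gives zero. By (S3), these substitutions account for all factors of $\Delta$.
\end{proof}

\begin{proposition}\label{k-prop}
We have $\Psi(Z)=\Delta\cdot A(Z)e$.
\end{proposition}

\begin{proof}
The coefficients of $\Theta(Z)$ are divisible by $\Delta$ and have degree at
most $d$ in each variable, so they are scalar multiples of $\Delta$. By
\eqref{deg-eq}, the coefficient of $e_w$ is homogeneous of degree
$\deg\Delta+\ell(w)$. Therefore $\Theta(Z)=c\,\Delta\,e$ for some $c\in\QQ$.

It remains to show that $c=1$. Since $\hat F_{g_k}(Z)=c\,\Delta$, the number $c$
is the coefficient of $x_1x_2^2\cdots x_d^d$ in $\hat F_{g_k}$. As
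$\Psi=\phi(mB(X))$, it counts the words for $g_k$ that are concatenations of
increasing words of lengths $1,2,\dots,d$. There is one such word if $k=1$.

For $k>1$, read such a word from its end. The only descent of $g_k$ is $k$. For
$1\le j\le k$, the involution $g_k\rtimes s_k\rtimes\dots\rtimes s_{j+1}$ has
one-line notation beginning
\[ j+1,\ k+2,\ k+3,\ \dots,\ k+j,\ 1, \]
so its only descent among $1,\dots,j$ is $j$. The last increasing word is thus
forced to be $(k-d+1,\dots,k)$. Removing it leaves a copy of $g_{k-1}$ on
$\{3,\dots,2k\}$, together with the cycle $(1,2)$ in the fixed-point-free case.
The words for this involution are those for $g_{k-1}$ with $2$ added to every
letter. So $c=1$ by induction.
\end{proof}

\subsection{Involution Stanley symmetric functions}\label{product-sect}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Write $y=y_w$, let $T$ be a second infinite set of variables, and let $H(X,T)$
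be the coefficient of $e_w$ in $B(T)B(X)^{-1}\Psi(X)$. We claim that
\begin{equation}\label{H-eq}
H(X,T)=s_{\delta_{d+1}}(X)\,F_w(T).
\end{equation}
The theorem is the specialization $T=X$.

By Proposition~\ref{bound-prop} and (S1), the coefficients of
$B(X)^{-1}\Psi(X)=\omega\Theta(X)$ lie in $\Lambda^{(k)}$. So both sides of
\eqref{H-eq}, as functions of $X$, are combinations of Schur functions with at
most $k$ rows. By (S2) we may take $X=Z$.

Proposition~\ref{k-prop} and \eqref{exp-eq} show that $H(Z,T)$ is $\Delta$ times
the coefficient of $u_w$ in
\[ B(T)B(Z)^{-1}A(Z)=\exp\sum_r\xi_rL_r, \qquad\text{where }
   \xi_r=(-1)^{r-1}\bigl(p_r(T)-p_r(Z)\bigr)+p_r(Z). \]
By \eqref{exp-eq} again, this coefficient is obtained from $F_w$ by substituting
$\xi_r$ for $p_r$. Only odd $r$ occur in $F_w\in\Gamma$, and for these
$\xi_r=p_r(T)$. The coefficient is therefore $F_w(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long-thm}]
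The involution $w_n$ is weakly dominant with $k=\lfloor n/2\rfloor$ and
$r(w_n)=w_{n-k}$. Since $F_{w_{n-k}}=s_{\delta_{n-k}}\in\Gamma$ and
$(k+1,n-k)=(p,q)$, Theorem~\ref{main-thm} gives
$\hat F_{w_n}=s_{\delta_p}s_{\delta_q}$. In the same way $r(w_{2n})=w_n$ gives
$\Ffpf_{w_{2n}}=(s_{\delta_n})^2$. The counts follow on taking the coefficient
of a square-free monomial.
\end{proof}

\begin{remark}
The algebra $\Gamma$ is closed under skewing, so Theorem~\ref{main-thm} applies
whenever $F_{r(y)}$ is a skew staircase Schur function $s_{\delta_j/\lambda}$.
This is the situation of \cite[Theorem 3.43]{HMP1}.
\end{remark}

\subsection{Involution Schubert polynomials}\label{schub-sect}

Let $\fkS=A_1(x_1)A_2(x_2)\cdots A_{n-1}(x_{n-1})$ and
$\partial_if=(f-s_if)/(x_i-x_{i+1})$. By \cite{FS}, the coefficient of $u_w$ in
$\fkS$ is the Schubert polynomial $\fkS_w$, and $\partial_i\fkS=\fkS u_i$. The
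\emph{involution Schubert polynomials} $\hat\fkS_y$ and $\Sfpf_y$ are defined in
\cite{HMP1} like $\hat F_y$ and $\Ffpf_y$, with the extra condition $i_j\le a_j$
in $f_a$. They are thus the coefficients of $m_y$ in $m\fkS$ in our two cases.
Recall that the double Schubert polynomial is
\[ \fkS_w(x;x')=\sum\fkS_u(x)\,\fkS_v(-x'), \]
summed over all factorizations $w=v^{-1}u$ with $\ell(w)=\ell(u)+\ell(v)$.

\begin{theorem}[{\cite[Theorem 3.27]{HMP1}}]\label{schub-thm}
For $w\in W$, the coefficient of $m_{y_w}$ in $m\fkS$ is
\[ \Delta\cdot\fkS_w(x_1,\dots,x_k,0,0,\dots;\,-x_{k+1},-x_{k+2},\dots). \]
\end{theorem}

\begin{proof}
Write $\fkS=\fkS'\fkS''$, where $\fkS'$ consists of the first $k$ factors. We
have $A_i(t)=A(t)\,h_1(-t)\cdots h_{i-1}(-t)$, and $h_1,\dots,h_{i-1}$ commute
with $A_j$ for $j>i$. Hence $\fkS'=A(Z)R$, where $R$ involves only
$u_1,\dots,u_{k-1}$. By Lemma~\ref{descent-lem}(b), these generators act on $V$
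on the right and commute with $\phi$. Proposition~\ref{k-prop} now gives
\[ \phi(m\fkS')=\Psi(Z)R=\Delta\cdot\fkS'e
   =\Delta\sum_{u\in W}\fkS_u(x_1,\dots,x_k,0,0,\dots)\,e_u. \]
By \eqref{phi-eq}, the map $\phi$ turns right multiplication by $\fkS''$ into
left multiplication by
\[ B_{n-k-1}(x_{n-1})\cdots B_2(x_{k+2})B_1(x_{k+1}). \]
This product is the reversal of $A_1(x_{k+1})\cdots A_{n-k-1}(x_{n-1})$, so it
acts on $V$ as $\sum_{v\in S_{n-k}}\fkS_v(x_{k+1},x_{k+2},\dots)\,u_{v^{-1}}$.
Now take the coefficient of $e_w$.
\end{proof}

Let $D(w)=\{(i,j):j<w(i),\ i<w^{-1}(j)\}$ be the Rothe diagram. A permutation is
\emph{dominant}, or 132-avoiding, exactly when $D(w)$ is the diagram of a
partition. In that case $\fkS_w(x;x')=\prod_{(i,j)\in D(w)}(x_i-x'_j)$
\cite[Proposition 2.6.7]{Manivel}.

\begin{corollary}[{\cite[Theorem 1.3]{HMP1}}]\label{dom-cor}
If $y\in\I_n$ is dominant, then
\[ \hat\fkS_y=2^{-\kappa(y)}\prod_{\substack{(i,j)\in D(y)\\ i\ge j}}(x_i+x_j)
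   \qquand
   \Sfpf_y=\prod_{\substack{(i,j)\in D(y)\\ i>j}}(x_i+x_j), \]
the latter when $y$ is fixed-point-free.
\end{corollary}

\begin{proof}
Assume $y\ne1$ and let $k=\kappa(y)$. The diagram $D(y)$ is symmetric, and it
contains $(i,i)$ if and only if $y(i)>i$. As it is a partition, this happens for
$i=1,\dots,k$. So $y=y_w$ for some $w\in W$, and the Durfee square of $D(y)$ has
size $k$. For $i\le k$, the formula for $y_w(k+j)$ in the proof of
Lemma~\ref{descent-lem} shows that $(i,k+j)\in D(y)$ if and only if
$(i,j)\in D(w)$. Since $D(w)$ has no cells below row $k$, it is the partition to
the right of the Durfee square. In Theorem~\ref{schub-thm}, the factor $\Delta$
accounts for the square, and the double Schubert polynomial accounts for the
other cells.
\end{proof}

Wyser and Yong \cite{WY} represent the classes of the orthogonal and symplectic
orbit closures in the flag variety by the polynomials
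\[ \Upsilon^{\mathrm O}_y=2^{\kappa(y)-\lfloor n/2\rfloor}\,
   \partial_{a_1}\cdots\partial_{a_l}\prod_{1\le j\le i\le n-j}(x_i+x_j)
   \qquand
   \Upsilon^{\mathrm{Sp}}_y=
   \partial_{a_1}\cdots\partial_{a_l}\prod_{1\le j<i\le n-j}(x_i+x_j). \]
Here $(a_1,\dots,a_l)\in\iR(y,w_n)$, and $y$ is fixed-point-free in the second
formula.

\begin{corollary}[{\cite[Theorem 1.2]{HMP1}}]
We have $\Upsilon^{\mathrm O}_y=2^{\kappa(y)}\hat\fkS_y$ and
$\Upsilon^{\mathrm{Sp}}_y=\Sfpf_y$.
\end{corollary}

\begin{proof}
For $y=w_n$ this is Corollary~\ref{dom-cor}. If $i$ is a descent of $z$, then
$\partial_i(m\fkS)=m\fkS u_i$ shows that $\partial_i$ takes the coefficient of
$m_z$ in $m\fkS$ to that of $m_{z\rtimes s_i}$. Apply this for
$i=a_l,\dots,a_1$ in turn.
\end{proof}

\appendix
\section{Index of notation}\label{not-sect}

\begin{center}
\begin{tabular}{l|ll}
Symbol & Meaning & Reference\\ \hline
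$\Lambda^{(k)}$ & Span of the Schur functions with at most $k$ rows & \S2.1\\
$A$, $B$ & Decreasing and increasing products of the $h_i(t)=1+tu_i$ & \S2.2\\
$M$, $m_y$ & The right module spanned by involutions, and its basis & \S2.3\\
$m$, $d$ & Starting vector and degree bound: $(m_1,k)$ or $(m_{v_k},k-1)$ & \S3\\
$Z$, $\Delta$ & The variables $x_1,\dots,x_k$, and $s_{\delta_{d+1}}(Z)$ & \S3\\
$y_w$ & The weakly dominant involution with $r(y_w)=w\in W$ & \S3.1\\
$V$, $e_w$, $\phi$ & A left module, its basis, and the map $m_{y_w}\mapsto e_w$ & \S3.1\\
$\Psi$, $\Theta$ & The vectors $\sum_w\hat F_{y_w}e_w$ and $A^{-1}\Psi$ & \S3.2
\end{tabular}
\end{center}

\end{document}
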